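\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{complem}[thm]{Complement}

\renewcommand{\c}[0]{{\mathbb C}}
\renewcommand{\o}[0]{{\mathcal O}}
\newcommand{\z}[0]{{\mathbb Z}}
\newcommand{\p}[0]{{\mathbb P}}
\newcommand{\rr}[0]{{\mathbb R}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\ric}[0]{\operatorname{Ric}}
\newcommand{\ma}[0]{\operatorname{MA}}
\newcommand{\fs}[0]{\omega_{\rm FS}}

\begin{document}

\title{A short construction of Einstein metrics on $k\#(S^2\times S^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

By Smale's classification, the simply connected compact spin
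5-manifolds with torsion free homology are $S^5$ and the connected sums
$k\#(S^2\times S^3)$. Koll\'ar \cite{kol} proved that, for $k\geq 6$,
these sums carry infinitely many $(2k-2)$-dimensional families of
Einstein metrics. The aim of this note is to give a short proof of his
theorem. The proof yields two more parameters and works for all $k$.

\begin{thm}\label{main.thm}
For every $k\geq 1$, the manifold $k\#(S^2\times S^3)$ carries
infinitely many smooth $2k$-dimensional families of Sasakian--Einstein
metrics with $\ric(g)=4g$. No two of these metrics, from the same family
or from different ones, are isometric.
\end{thm}

The metrics of \cite{kol} live on Seifert bundles over blow-ups of
$\p^1\times\p^1$. That proof computes the topology of such bundles and
checks the multiplier ideal criterion of Nadel and Demailly--Koll\'ar
\cite{dk} by a study of the singularities of all invariant divisors in a
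given class. Later, Collins and Sz\'ekelyhidi \cite{cs} found
Sasakian--Einstein metrics on the links of
$$
x^2+y^2+z^a+w^b=0\qtq{for} a<2b,\ b<2a,
$$
and these include infinitely many metrics on each $k\#(S^2\times S^3)$.
Their proof, and the one by Liu, Sano and Tasin \cite{lst}, rest on the
theorem that K-stability implies the existence of such a metric.
\medskip

We use the links of \cite{cs} and their deformations, but need neither
K-stability nor multiplier ideals. The quotient of the above hypersurface
by $\c^*$ is a Galois cover of $\p^2$ branched along four lines. The
Moser--Trudinger inequality of $\p^2$, followed by H\"older's inequality,
gives the estimate needed in the continuity method. The topology comes
from one exact sequence, and the $2k$ parameters are coefficients of the
equation.

The idea of pulling back the Moser--Trudinger inequality along a Galois
cover and then applying H\"older's inequality is due to Arezzo, Ghigi
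and Pirola \cite{agp}. Ghigi and Koll\'ar \cite{gk} extended it to
orbifolds and applied it to Brieskorn--Pham links with pairwise coprime
exponents. Propositions \ref{criterion.prop} and \ref{holder.prop} are
a version of their argument, written out in full. Deforming a
Brieskorn--Pham equation, and telling the metrics apart by their cones,
follows \cite{bgk}. The contribution of this note is the observation that
this method reaches the links of \cite{cs}, and that their deformations
supply all the parameters of Koll\'ar's theorem. The metrics obtained are
not those of \cite{kol}.

\section{A family of hypersurfaces}

\begin{notation}\label{main.not}
Fix $k\geq 1$ and an integer $p\geq 2$. Set
$$
n=k+1,\quad q=p+1,\quad a=np,\quad b=nq,\quad d=npq.
$$
For $c=(c_1,\dots,c_k)\in\c^k$ put
$$
f_c=z^a+w^b+\sum_{j=1}^k c_jz^{pj}w^{q(n-j)}
\qtq{and}
Y_c=\bigl(x^2+y^2+f_c(z,w)=0\bigr)\subset\c^4.
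$$
We always take $c$ in a small ball around $0$. Then $f_c$ is a product
of $n$ distinct irreducible factors $z^p-\lambda w^q$ with
$\lambda\neq0$. Thus $Y_c$ is smooth outside the origin, and it is normal.

The equation has degree $d$ if $x,y,z,w$ are given the weights
$d/2,d/2,q,p$. The corresponding $\c^*$-action on $Y_c$ is effective.
Set
$$
L_c=Y_c\cap S^7\cong (Y_c\setminus\{0\})/\rr_{>0}
\qtq{and}
X_c=(Y_c\setminus\{0\})/\c^*.
$$
We view $X_c$ as an orbifold, whose charts are the slices of
$Y_c\setminus\{0\}$ on which one coordinate is a nonzero constant.
Functions, forms and vector fields on $X_c$ are understood in the
orbifold sense. By adjunction $K_{X_c}^{-1}=\o(p+q)$, so $X_c$ is a Fano
orbifold (cf.\ \cite[Sec.2]{bgk}).

The group $H=\{\pm1\}^2$ acts on every $Y_c$ by changing the signs of $x$
and $y$. By the equivariant Ehresmann theorem, the $L_c$ form a trivial
family of manifolds with $S^1\times H$-action. We use this to identify
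$L_c$ with $L_0$, and $X_c$ with $X_0$ as a smooth orbifold.
\end{notation}

\begin{say}[Functions of low degree]\label{low.say}
Since $Y_c$ is normal, its graded coordinate ring is spanned by the
homogeneous holomorphic functions on $Y_c\setminus\{0\}$. We have
$p<q<2p$ and $q<d/2$. Hence the two lowest positive degrees in this ring
are $p$ and $q$, and the corresponding pieces are $\c w$ and $\c z$.
\end{say}

\begin{lem}\label{vf.lem}
Every $H$-invariant holomorphic vector field on $X_0$ is zero.
\end{lem}

Proof. The field lifts canonically to the canonical bundle, hence to
$Y_0\setminus\{0\}$, which is an unramified cover of the complement of
its zero section. The lift commutes with $\c^*\times H$. It is therefore
a derivation of the coordinate ring which preserves degrees and
$H$-eigenspaces. Each of $x,y,z,w$ spans its own eigenspace in its own
degree, so the derivation is diagonal. A diagonal field tangent to
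$x^2+y^2+z^a+w^b=0$ multiplies the four monomials by the same constant.
Thus it is tangent to the $\c^*$-orbits.\qed

\begin{lem}\label{isom.lem}
Let $Y_c$ and $Y'_{c'}$ be defined using $(k,p)$ and $(k,p')$. If
$Y_c\setminus\{0\}$ and $Y'_{c'}\setminus\{0\}$ are
$\c^*$-equivariantly biholomorphic, then $p=p'$ and there is an $n$th
root of unity $\zeta$ such that $c_j=\zeta^jc'_j$ for every $j$.
\end{lem}

Proof. By (\ref{low.say}), $p=p'$ and the isomorphism covers a map
$(z,w)\mapsto(\lambda z,\nu w)$. The projection $Y_c\to\c^2_{z,w}$ has
reducible fibers exactly over $(f_c=0)$. So $f_{c'}(\lambda z,\nu w)$ is
a constant multiple of $f_c(z,w)$. Compare coefficients and take
$\zeta=\lambda^p/\nu^q$.\qed

\section{The topology of the links}

The following is well known; here is a direct argument.

\begin{prop}\label{top.prop}
$L_c$ is diffeomorphic to $k\#(S^2\times S^3)$.
\end{prop}

Proof. The manifold $M=Y_c\setminus\{0\}$ is diffeomorphic to
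$L_c\times\rr$. It has trivial normal bundle in $\c^4$, so $L_c$ is spin.

With $u=x+iy$ and $v=-x+iy$, the equation becomes $uv=f_c(z,w)$. The
divisor $D=(u=0)\subset M$ has $n$ irreducible components, and $u$
vanishes to order one along each of them. Its complement is
$U\cong\c^*_u\times\c^2_{z,w}$. Hence $\pi_1(U)=\z$ is generated by a
small loop around $D$. This loop is contractible in $M$, and
$\pi_1(U)\to\pi_1(M)$ is onto, so $M$ is simply connected.

By duality $H_2(M,U;\z)\cong H^4_{\rm cpt}(D,\z)\cong\z^n$. Since
$H_2(U,\z)=0$, the exact sequence of the pair is
$$
0\to H_2(M,\z)\to\z^n\to\z\to0.
$$
Thus $H_2(L_c,\z)\cong\z^k$. By \cite{smale}, a simply connected compact
spin 5-manifold is determined up to diffeomorphism by its second
homology.\qed

\section{Einstein metrics from an integral estimate}

In this section we state the general results that we use, and derive
an existence criterion from them.

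\begin{thm}\cite{kob,bg}\label{kob.thm}
A K\"ahler--Einstein metric on $X_c$ determines a Sasakian--Einstein
metric $g$ on $L_c$ with $\ric(g)=4g$. The cone metric $dr^2+r^2g$ is a
K\"ahler metric on $Y_c\setminus\{0\}$, where $r$ is a power of the norm
that the K\"ahler--Einstein metric induces on $K_{X_c}$. In particular,
$r\partial_r$ generates the action of $\rr_{>0}\subset\c^*$.\qed
\end{thm}

\begin{defn}\label{energy.defn}
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\omega$ be a closed
real $(1,1)$-form on a compact complex 2-dimensional orbifold, with
$V=\int\omega^2>0$. For a smooth real function $\phi$ set
$\omega_\phi=\omega+dd^c\phi$, $\ma(\phi)=\omega_\phi^2/V$ and
$$
e_j(\phi)=\frac1V\int\phi\,\omega^{2-j}\wedge\omega_\phi^j,
\qquad
E_\omega(\phi)=\tfrac13\bigl(e_0(\phi)+e_1(\phi)+e_2(\phi)\bigr).
$$
Integration by parts gives the following standard facts.
\begin{enumerate}
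\item $\frac{d}{dt}E_\omega(\phi_t)=\int\dot\phi_t\ma(\phi_t)$.
Consequently
$E_\omega(\rho+\phi)=E_\omega(\rho)+E_{\omega_\rho}(\phi)$.
\item If $\omega$ and $\omega_\phi$ are K\"ahler, then
$e_0(\phi)\geq e_1(\phi)\geq e_2(\phi)$.
\end{enumerate}
In the second case we call $\phi$ a {\it K\"ahler potential}.
\end{defn}

\begin{notation}\label{fano.not}
Let $X$ be a 2-dimensional Fano orbifold, $G$ a finite group acting on
$X$, and $\omega\in c_1(X)$ a $G$-invariant K\"ahler form. Let $\mu$ be
the volume form of total mass 1 with $-dd^c\log\mu=\omega$ in every chart.
Then $\omega_\phi$ is K\"ahler--Einstein iff $\ma(\phi)$ is a constant
multiple of $e^{-\phi}\mu$.
\end{notation}

The next result is Aubin's continuity method \cite{aubin,bm}. For
orbifolds see \cite[Sec.6]{dk} and \cite[Sec.5]{gk}.

\begin{thm}\label{aubin.thm}
Notation as in (\ref{fano.not}). If $X$ has no $G$-invariant
K\"ahler--Einstein metric, then for some $0<T\leq1$ there is a smooth
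path $\phi_t$, $0\leq t<T$, of $G$-invariant K\"ahler potentials such
that
$$
\ma(\phi_t)=Z_t^{-1}e^{-t\phi_t}\mu,
\qtq{where} Z_t=\int_Xe^{-t\phi_t}\mu,
$$
and Aubin's functional $e_0(\phi_t)-e_2(\phi_t)$ is unbounded.\qed
\end{thm}

\begin{prop}\label{criterion.prop}
Notation as in (\ref{fano.not}). Assume that there are $\gamma>1$ and
$C$ such that
$$
\int_Xe^{-\gamma\phi}\mu\leq C
$$
for every $G$-invariant K\"ahler potential with $E_\omega(\phi)=0$.
Then $X$ has a $G$-invariant K\"ahler--Einstein metric.
\end{prop}

Proof. If not, take $\phi_t$ as in (\ref{aubin.thm}) and add constants
so that $E_\omega(\phi_t)=0$. Set $m_t=-e_2(\phi_t)$. From
$e_0+e_1+e_2=0$ and (\ref{energy.defn}.2) we get
$$
0\leq e_0(\phi_t)-e_2(\phi_t)\leq3m_t.
$$
By (\ref{energy.defn}.1), $\int\dot\phi_t\ma(\phi_t)=0$, hence
$\frac{d}{dt}\log Z_t=m_t\geq0$. So $Z_t\geq Z_0=1$, and Jensen's
inequality gives
$$
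e^{(\gamma-t)m_t}\leq\int_Xe^{-(\gamma-t)\phi_t}\ma(\phi_t)
=Z_t^{-1}\int_Xe^{-\gamma\phi_t}\mu\leq C.
$$
Thus $m_t\leq(\log C)/(\gamma-1)$, contradicting (\ref{aubin.thm}).\qed
\medskip

The last ingredient is the Moser--Trudinger inequality of $\p^2$. It
says that the Fubini--Study metric minimizes Ding's functional.

\begin{thm}\cite{dt}\label{dt.thm}
Let $\fs$ be the Fubini--Study form on $\p^2$, with $\int\fs^2=1$.
If $\psi$ is continuous and $\fs+dd^c\psi\geq0$, then
$$
\int_{\p^2}e^{-3\psi}\fs^2\leq e^{-3E_{\fs}(\psi)}.
$$
\end{thm}

This is proved in \cite{dt} for smooth K\"ahler potentials. For
continuous $\psi$ the products in $E_{\fs}$ are those of Bedford and
Taylor \cite{bt}; they put no mass on curves and are continuous under
uniform limits. Convolving $\psi$ over $U(3)$ and multiplying by
$1-\epsilon$ approximates it uniformly by smooth K\"ahler potentials, so
the inequality extends.

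\section{A Galois cover of the plane}

Let $G$ be the group that multiplies $x,y,z,w$ by roots of unity of
orders dividing $2,2,a,b$. It acts on $Y_0$ and contains $H$. The quotient
map of $X_0$ by $G$ is
$$
\tau=(x^2:y^2:z^a:w^b):\ X_0\to
(\ell_1+\ell_2+\ell_3+\ell_4=0)\cong\p^2.
$$
It is unramified outside the four lines $(\ell_i=0)$. Since
$\tau^*\o(1)=\o(d)$, we have
$$
\theta:=\beta\,\tau^*\fs\in c_1(X_0),
\qtq{where}\beta=\tfrac{p+q}{d}=\tfrac1a+\tfrac1b.
$$

\begin{prop}\label{holder.prop}
$X_0$ has a $G$-invariant K\"ahler--Einstein metric.
\end{prop}

Proof. Choose $\omega,\mu$ as in (\ref{fano.not}). Write
$\omega=\theta+dd^c\rho$ with $\rho$ smooth and $G$-invariant, and define
$\eta\geq0$ by $\tau^*\fs^2=\eta\mu$.

Let $\phi$ be a $G$-invariant K\"ahler potential with $E_\omega(\phi)=0$.
Then $\rho+\phi=\beta\,\psi\circ\tau$ for a continuous function $\psi$
on $\p^2$. Outside the four lines, $\psi$ is smooth and
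$\beta\,\tau^*(\fs+dd^c\psi)=\omega_\phi>0$. As $\psi$ is continuous,
$\fs+dd^c\psi\geq0$ holds on all of $\p^2$. The lines carry no mass, so a
change of variables and (\ref{energy.defn}.1) give
$$
\beta E_{\fs}(\psi)=E_\theta(\rho+\phi)=E_\theta(\rho).
$$
This does not depend on $\phi$. Pulling (\ref{dt.thm}) back to $X_0$, we
obtain a constant $C_1$, independent of $\phi$, such that
$$
\int_{X_0}e^{-3\phi/\beta}\,\eta\,\mu\leq C_1.
$$

It remains to remove the factor $\eta$. Since $b<2a$, we have
$\beta<3/b$, and we can choose $s$ with
$$
\beta/3<s<1/b.
$$
At any point of $Y_0\setminus\{0\}$, at least two coordinates are
nonzero. Fix the value of one of them and solve the equation for the
other. The remaining two, call them $z_1,z_2$, are local coordinates on a
chart of $X_0$. In suitable affine coordinates on $\p^2$ we have
$\tau=(z_1^{a_1},z_2^{a_2})$ with $a_i\in\{2,a,b\}$. Thus $\eta$ is a
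positive smooth function times $|z_1|^{2(a_1-1)}|z_2|^{2(a_2-1)}$.
From $a_is\leq bs<1$ we get $(a_i-1)s/(1-s)<1$, hence
$$
C_2=\int_{X_0}\eta^{-s/(1-s)}\mu<\infty.
$$
Set $\gamma=3s/\beta>1$. By H\"older's inequality,
$$
\int_{X_0}e^{-\gamma\phi}\mu
=\int_{X_0}\bigl(e^{-3\phi/\beta}\eta\bigr)^s\,\eta^{-s}\mu
\leq C_1^sC_2^{1-s}.
$$
Now apply (\ref{criterion.prop}).\qed

\begin{cor}\label{open.cor}
For $c$ near $0$, $X_c$ has a K\"ahler--Einstein metric which depends
smoothly on $c$.
\end{cor}

Proof. Restricting an invariant K\"ahler form from the ambient weighted
projective space, we get $H$-invariant $\omega_c,\mu_c$ as in
(\ref{fano.not}), smooth in $c$. Consider the equation
$$
\log\bigl(\ma_c(\phi)/\mu_c\bigr)+\phi=0
$$
for $H$-invariant $\phi$ of class $C^{2,\alpha}$. For $c=0$ it has a
solution by (\ref{holder.prop}). The linearization there is $\Delta+1$,
where $\Delta h$ is the trace of $dd^ch$ with respect to the
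K\"ahler--Einstein metric. If $(\Delta+1)h=0$, then the $(1,0)$-gradient
of $h$ is holomorphic \cite{mat}. For $H$-invariant $h$, this gradient
vanishes by (\ref{vf.lem}), so $h$ is constant and hence zero. Being
elliptic and self-adjoint, $\Delta+1$ is therefore invertible on
$H$-invariant functions. The implicit function theorem and elliptic
regularity complete the proof.\qed

\section{Families of metrics on $k\#(S^2\times S^3)$}

\begin{say}[Proof of (\ref{main.thm})]
Fix $k\geq1$. By (\ref{open.cor}), (\ref{kob.thm}) and (\ref{top.prop}),
each $p\geq2$ gives a smooth family $g_{p,c}$ of Sasakian--Einstein
metrics on $k\#(S^2\times S^3)$, with $c$ in a neighborhood of
$0\in\c^k$. We need to see when two of them are isometric.

The cone metric over $g_{p,c}$ is not flat, since $L_c$ is simply
connected and is not a sphere. The cone over a compact Riemannian
manifold is either flat or has irreducible holonomy \cite{gallot}. So the
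parallel endomorphisms of its tangent bundle form a real division algebra
containing the complex structure $J$. The quaternions cannot act on
$\rr^6$, hence this algebra is $\rr[J]$, and $\pm J$ are the only parallel
complex structures.

An isometry between $g_{p,c}$ and $g_{p',c'}$ thus extends to a
holomorphic or antiholomorphic map of the cones which preserves
$r\partial_r$. In the second case, compose it with complex conjugation,
which replaces $c'$ by $\bar c'$. The resulting biholomorphism preserves
$r\partial_r$ and $Jr\partial_r$, so it intertwines the two effective
$\c^*$-actions. By (\ref{isom.lem}), $p=p'$, and $c,c'$ lie in one orbit
of the finite group $\Gamma$ of real linear maps of $\c^k$ generated by
$$
(c_j)\mapsto(\bar c_j)\qtq{and}(c_j)\mapsto(e^{2\pi ij/n}c_j).
$$
For each $p$, pick a point near $0$ with trivial stabilizer in $\Gamma$,
and a small ball $B_p$ around it which is disjoint from its other
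$\Gamma$-translates. The metrics $g_{p,c}$, for $p\geq2$ and $c\in B_p$,
are pairwise non-isometric, and each $B_p$ has real dimension $2k$.\qed
\end{say}

Restricting $c$ to a complex hyperplane section of $B_p$ gives families of
dimension exactly $2k-2$, as in the statement of \cite{kol}.

\begin{complem}
Different values of $p$ give different connected components of the
moduli space of Einstein metrics. Indeed, the volume formula for
links of weighted homogeneous hypersurfaces \cite[Sec.3]{gmsy} gives
$$
\operatorname{vol}(g_{p,c})=\frac{4\pi^3(2p+1)^3}{27(k+1)p^2(p+1)^2}.
$$
This is strictly decreasing in $p$, whereas the volume of Einstein
metrics with $\ric(g)=4g$ is locally constant on the moduli space
\cite[12.52]{besse}.
\end{complem}

\end{document}
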